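# Diagonalizing Hamiltonians with Discrete Spectrum by the Brockett–Wegner Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Brockett–Wegner flow globally in time for any Hamiltonian $H$ and reference operator $N$ that are bounded below and have compact resolvent, provided the eigenvectors of each lie in the form domain of the other. The solutions are weak solutions of Leray–Hopf type. Every one of them converges, exponentially fast on each eigenvector, to a unitary that makes $H$ commute with $N$. No smallness, commutator bound or algebraic structure is assumed. The result covers anharmonic oscillators, Coulomb systems in a box and the $P(\varphi)_2$ field on a circle, at arbitrary coupling. For generic $H$ the solution is unique and sorts all eigenvalues. Examples show that uniqueness can fail, and that existence can fail if either operator has essential spectrum.

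*Mathematics Subject Classification:* 47J35, 81Q10, 34G20.

*Keywords and Phrases:* Brockett–Wegner flow, double bracket flow, unbounded operators, weak solutions, similarity renormalization group.

## I. Introduction

Flow equations turn the diagonalization of a Hamiltonian $H$ into an evolution problem. One chooses a reference operator $N$ with known spectral decomposition and solves
$$\partial_tH_t=[H_t,[H_t,N]],\qquad H_0=H. \tag{I.1}$$
In terms of unitaries $U_t$ with $H_t=U_tHU_t^*$, the equation reads
$$\partial_tU_t=[N,U_tHU_t^*]\,U_t,\qquad U_0=\mathbf 1. \tag{I.2}$$
The limit $H_\infty$ should be *$N$-diagonal*, that is, it should commute with $N$. Brockett proved this for matrices [5]. Closely related equations of Wegner [21] and of Głazek and Wilson [10] have become standard tools in condensed matter and nuclear physics [3, 12].

The Hamiltonians in these applications are unbounded and interacting, and then even the existence of a solution is a problem. Bach and Bru constructed local solutions under assumptions on all iterated commutators [1]. They later solved the flow globally for quadratic boson Hamiltonians, where it reduces to equations for one-particle operators [2]. Interactions destroy this reduction. Moreover, the linearized flow can have arbitrarily large growth rates, which obstructs a fixed point argument.

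In this paper we prove global existence and convergence for semibounded operators with discrete spectrum, under a mild domain condition and with no structural assumption. The proof has two ingredients.

* **(a)** Equation (I.2) is symmetric under the exchange of $H$ and $N$, so it has two families of Lyapunov functions. These are the traces of $H_t$ over the low spectral subspaces of $N$, and the traces of $N$ over those of $H_t$. One family controls the rows of the unitary and the other its columns. Together they keep the limit of approximate solutions unitary and make the nonlinearity compact.
* **(b)** The Kato–Temple inequality bounds the distance of each Lyapunov function from a discrete set by its own dissipation. This gives exponential convergence, whatever the multiplicities of the eigenvalues.

Section II states the results and relates them to earlier work. Section III sets up the method. Section IV contains applications and two counterexamples. The remaining proofs are in Section V.

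## II. Diagonalization of Hamiltonians with Discrete Spectrum

### II.1 Hamiltonians and Reference Operators

Let $\mathfrak h$ be a separable, infinite-dimensional complex Hilbert space. We write $\mathcal D(X)$ and $\mathcal Q(X)$ for the domain and the form domain of an operator $X$. We assume:

* **A1:** $N$ and $H$ are self-adjoint, bounded below, and have compact resolvent.

Additive constants do not affect the flow, so we take $N,H\ge\mathbf 1$. Fix orthonormal eigenbases,
$$Ne_n=\nu_ne_n,\qquad H\psi_j=E_j\psi_j,\qquad n,j\in\mathbb N,$$
with non-decreasing eigenvalues. We use three conditions of increasing strength.

* **A2:** $e_n\in\mathcal Q(H)$ and $\psi_j\in\mathcal Q(N)$ for all $n,j$.
* **A3:** $\mathcal Q(H)\subset\mathcal Q(N)$, and the span of the $e_n$ is a form core for $H$.
* **A4:** $\mathcal Q(H)=\mathcal Q(N)$.

Given unitaries $U_t$, set $H_t=U_tHU_t^*$, $\psi_j(t)=U_t\psi_j$, and
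$$H_{nk}(t)=\langle H_t^{1/2}e_n,H_t^{1/2}e_k\rangle,\qquad N_{ij}(t)=\langle N^{1/2}\psi_i(t),N^{1/2}\psi_j(t)\rangle .$$
We call $m$ a *gap of $N$* if $\nu_m<\nu_{m+1}$, and a *gap of $H$* if $E_m<E_{m+1}$. Define
$$F_m=\sum_{n\le m}H_{nn},\qquad D_m=2\sum_{n\le m<k}(\nu_k-\nu_n)|H_{nk}|^2,$$
$$\tilde F_m=\sum_{j\le m}N_{jj},\qquad \tilde D_m=2\sum_{j\le m<i}(E_i-E_j)|N_{ij}|^2 .$$

**Definition 1 (Solutions).** A *solution* of the flow is a strongly continuous family $(U_t)_{t\ge0}$ of unitaries with $U_0=\mathbf 1$ and the following properties.

* **S1:** For all $t$, $e_n\in\mathcal Q(H_t)$ and $\psi_j(t)\in\mathcal Q(N)$. For almost all $t$, $e_n\in\mathcal D(H_t)$ and $\psi_j(t)\in\mathcal D(N)$.
* **S2:** The functions $\langle e_n,\psi_j(t)\rangle$ are locally absolutely continuous, and almost everywhere
$$\partial_t\langle e_n,\psi_j(t)\rangle=\langle Ne_n,H_t\psi_j(t)\rangle-\langle H_te_n,N\psi_j(t)\rangle. \tag{II.1}$$
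* **S3:** For $s=0$ and almost all $s>0$, which we call *regular times*, and for all $t\ge s$,
$$F_m(t)+\int_s^tD_m\le F_m(s),\qquad \tilde F_m(t)+\int_s^t\tilde D_m\le\tilde F_m(s). \tag{II.2}$$
The first inequality is required at the gaps of $N$, the second at the gaps of $H$.

Equation (II.1) is (I.2) tested on the two eigenbases. For matrices, (II.2) holds with equality. The definition does not depend on the choice of eigenbases.

### II.2 Main Results

**Theorem 2 (Global existence).** *Under A1–A2, the flow has a solution.*

**Theorem 3 ($N$-diagonalization).** *Assume A1–A2 and let $(U_t)_{t\geq 0}$ be any solution. There is a unitary $U_\infty$ such that $U_t\to U_\infty$ and $U_t^*\to U_\infty^*$ strongly as $t\to\infty$. The operator $H_\infty=U_\infty HU_\infty^*$ commutes with $N$, and $H_t\to H_\infty$ in the norm resolvent sense. For every $n$ there are $C,c>0$ such that*
$$\|H^{1/2}(U_t^*-U_\infty^*)e_n\|+\|N^{1/2}(U_t-U_\infty)\psi_n\|\le Ce^{-ct}. \tag{II.3}$$

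In particular, no eigenvalue is lost in the limit.

We next describe the equation for $H_t$ itself. For a function $g$, the relation $\partial_tg(H_t)=[[N,H_t],g(H_t)]$ reads
$$\partial_t\,g(H_t)_{nk}=\sum_l\Big((\nu_n-\nu_l)H_{nl}\,g(H_t)_{lk}+(\nu_k-\nu_l)\,g(H_t)_{nl}H_{lk}\Big). \tag{II.4}$$
The choice $g(x)=x$ gives the matrix form of (I.1):
$$\partial_tH_{nk}=\sum_l(\nu_n+\nu_k-2\nu_l)H_{nl}H_{lk}. \tag{II.5}$$
We understand both equations in integrated form, with series that converge absolutely for almost all $t$. Every solution satisfies (II.4) for all compactly supported $g$; see Section V.3.

In computations one truncates $H$ to a finite matrix. Let $U_t^L$ be the solution of (I.2) for the $L\times L$ matrices $(H_{nk}(0))_{n,k\le L}$ and $\operatorname{diag}(\nu_1,\dots,\nu_L)$, extended by the identity.

**Theorem 4 (Convergence of truncations).** *Assume A1 and A3. Every sequence $L\to\infty$ has a subsequence along which $U_t^L$ converges to a solution, strongly and locally uniformly in $t$. This solution satisfies (II.4) whenever $|g(x)|\le Cx^{1/2}$ on $[1,\infty)$, in particular for resolvents. Under A4 it satisfies (II.5).*

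To discuss generic Hamiltonians, fix $N$ and the numbers $E_j$, and define the operator $E$ by $Ee_j=E_je_j$. The Hamiltonians with these eigenvalues that satisfy A2 are the operators $VEV^*$ with $V$ in
$$\mathcal G=\{V\text{ unitary}:\ Ve_n\in\mathcal Q(N),\ V^*e_n\in\mathcal Q(E)\text{ for all }n\}.$$
We give $\mathcal G$ the metric
$$d(V,V')=\sum_n2^{-n}\min\big\{1,\ \|N^{1/2}(V-V')e_n\|+\|E^{1/2}(V-V')^*e_n\|\big\}.$$
It is complete, since a Cauchy sequence converges strongly together with its adjoints.

A solution is *ordered at* a gap $m$ of $N$ if $H_\infty$ has the eigenvalues $E_1,\dots,E_m$ on $\operatorname{span}(e_1,\dots,e_m)$. It is *ordered* if this holds at every gap. When $N$ has simple spectrum, this means $H_\infty=E$.

**Theorem 5 (Generic uniqueness and sorting).** *For all $V$ in a dense $G_\delta$ subset of $\mathcal G$, the flow for $H=VEV^*$ has exactly one solution. It satisfies (II.5) and is ordered.*

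The hypotheses cannot simply be dropped. Without semiboundedness the flow can blow up in finite time [2, Section IV.2]. The next theorem addresses discreteness of the spectrum and genericity.

**Theorem 6 (Failure of existence and of uniqueness).**

*(i) There are nonnegative operators $N,H$ satisfying A2, one with compact resolvent and the other a rank-one projection, for which S1–S2 cannot hold on any interval $[0,T)$. Either of the two can be taken as the projection.*

*(ii) There are $N,H$ satisfying A1–A2, with $H$ a real band matrix in the eigenbasis of $N$, for which the flow has two solutions with different limits $H_\infty$.*

Three questions remain open. We do not prove uniqueness for the specific models of Section IV.1. For non-generic $H$ violating A4 we obtain (II.4) as stated above, but not (II.5). We also do not treat Wegner's variant, in which $N$ is replaced by the diagonal of $H_t$.

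### II.3 Historical Overview

Brockett [5] proved convergence for matrices, and sorting for almost all initial values. Theorems 2, 3 and 5 are the counterparts of his result for unbounded operators.

For bounded operators, global existence is due to Bach and Bru [1], who also obtained convergence under Hilbert–Schmidt assumptions. Boutin and Raymond [4] extended the latter result to other bracket flows. In their general theorem the convergence is weak, and eigenvalues may be lost. The related Toda flow on bounded operators was studied by Deift, Li and Tomei [7].

To our knowledge, the available global results on (I.1) for unbounded operators concern quadratic Hamiltonians and explicitly solvable models. The bosonic case is [2], and the fermionic case was treated by Bru and Metraud [6]. The diagonalization theorem of [2] has since been improved without flows [8, 17]. The results of [2] allow continuous spectrum and are not contained in ours.

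Mielke [16] used the decrease of the partial traces $F_m$ to argue that his variant of the flow diagonalizes semibounded infinite matrices. Dusuel and Uhrig [9] gave an argument for Wegner's variant and studied the quartic oscillator numerically. Both arguments presuppose a solution. We take the functions $F_m$ from [16] and pair them with the dual functions $\tilde F_m$.

Definition 1 is modelled on Leray's solutions of the Navier–Stokes equations [14]. The category argument for uniqueness goes back to Orlicz [18]. The example in Theorem 6(ii) follows Lorenz's picture of an error that cascades down from infinitely small scales [15].

## III. Brockett–Wegner Flow for Overlap Matrices

### III.1 Setup of the Flow

Define $V_0\in\mathcal G$ by $V_0e_j=\psi_j$, and put $V_t=U_tV_0$. Then $H_t=V_tEV_t^*$, and the entries of $V_t$ are the overlaps $V_{nj}(t)=\langle e_n,\psi_j(t)\rangle$. We also call $(V_t)_{t\geq0}$ a solution, for the pair $(N,E)$ and with initial value $V_0$. The flow becomes
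$$\partial_tV=NVE-VEV^*NV, \tag{III.1}$$
and (II.1) becomes
$$\partial_tV_{nj}=\sum_k(\nu_n-\nu_k)H_{nk}V_{kj}. \tag{III.2}$$
Taking the complex conjugate of (II.1) shows that $(V_t^*)$ is a solution for the pair $(E,N)$. This exchanges $(F_m,D_m)$ with $(\tilde F_m,\tilde D_m)$. We refer to this symmetry as *duality*.

We call $V_0$ a *finite block* if $V_0=W\oplus\mathbf 1$, where $W$ is a unitary on $\mathbb C^M=\operatorname{span}(e_1,\dots,e_M)$ for some $M$.

**Lemma 7 (Finite blocks).** *If $V_0$ is a finite block, there is exactly one solution. It has the form $W_t\oplus\mathbf 1$, satisfies (II.5), and satisfies (II.2) with equality for all $m$ and all $s\le t$.*

**Proof.** The right side of (III.1) equals $[N,VEV^*]V$, which is tangent to the compact group $\mathrm U(M)$. Hence there is a global smooth solution $W_t\oplus\mathbf 1$, and it satisfies (II.5). In particular,
$$\partial_tH_{nn}=2\sum_k(\nu_n-\nu_k)|H_{nk}|^2 .$$
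In the sum over $n\le m$ the terms with $k\le m$ cancel, so $\partial_tF_m=-D_m$. By duality, $\partial_t\tilde F_m=-\tilde D_m$.

Now take any solution and any gap $m\ge M$ of $N$. By Ky Fan's inequality,
$$F_m(t)\ge E_1+\dots+E_m=F_m(0).$$
So (II.2) forces $H_{nk}=0$ for $n\le m<k$ and almost all $t$. For each $j$, (III.2) is then a linear system for $(V_{nj})_{n\le m}$ with bounded coefficients. Hence $V_{nj}=0$ for $n\le m<j$. The upper left $m\times m$ block therefore solves the ordinary differential equation (III.1) and is uniquely determined. Since $m$ can be arbitrarily large, the solution is unique. $\square$

### III.2 A Priori Estimates

For a solution and almost all $t$, set
$$a_n^2=\|N^{1/2}H_te_n\|^2=\sum_k\nu_k|H_{nk}|^2,\qquad b_j^2=\|H_t^{1/2}N\psi_j(t)\|^2=\sum_iE_i|N_{ij}|^2 .$$

**Lemma 8 (Bounds and tails).** *Let $m\ge n$ be a gap of $N$. Then $H_{nn}(t)\le F_m(0)$ and*
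$$a_n^2\le C(1+D_m),\qquad\int_0^Ta_n^2\le C(1+T), \tag{III.3}$$
*where $C$ depends only on $m$, on $\nu_m,\nu_{m+1}$, and on an upper bound for $F_m(0)$. For every $J$,*
$$\sum_{j>J}|V_{nj}|^2\le\frac{F_m(0)}{E_J},\qquad\sum_{j>J}E_j|V_{nj}|^2\le\frac{\|H_te_n\|^2}{E_J}\le\frac{a_n^2}{E_J}, \tag{III.4}$$
$$\sum_{k>J}\nu_k|H_{nk}||V_{kj}|\le\nu_J^{-1/2}a_nb_j. \tag{III.5}$$
*The dual bounds hold for $N_{jj}$, $b_j$ and the columns of $V_t$.*

**Proof.** By (II.2), $F_m(t)\le F_m(0)$ and $\int_0^\infty D_m\le F_m(0)$. For $k\le m$ we have $|H_{nk}|\le F_m(t)$. For $k>m$ we have $\nu_k\le(1-\nu_m/\nu_{m+1})^{-1}(\nu_k-\nu_n)$. This gives (III.3).

The bounds (III.4) follow from $H_{nn}=\sum_jE_j|V_{nj}|^2$ and $\|H_te_n\|^2=\sum_jE_j^2|V_{nj}|^2$. For (III.5), apply the Cauchy–Schwarz inequality to the sequences $\nu_k^{1/2}|H_{nk}|$ and $\nu_k|V_{kj}|$, and use $\|N\psi_j(t)\|\le b_j$. $\square$

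Estimate (III.5) is the source of compactness. It uses the dissipation of both families of Lyapunov functions.

## IV. Illustration of the Method

### IV.1 Interacting Quantum Systems

*Anharmonic oscillators.* Let $N$ be the number operator on $L^2(\mathbb R^d)$ and $H=-\Delta+W$, where $W$ is a polynomial with $W\ge c|x|^2-C$ for some $c>0$. Then $H$ dominates a positive multiple of $N$, up to a constant. Hermite expansions of test functions converge in Schwartz space, so the Hermite functions span a form core. Thus A1 and A3 hold. This includes the quartic oscillator, double wells and $\varphi^4$ models on finite lattices.

*The $P(\varphi)_2$ field on a circle.* Let $N$ be the free Hamiltonian with positive mass, which has compact resolvent. Let $H=N+I$, where $I=\int{:}P(\varphi(x)){:}\,dx$ and the polynomial $P$ is bounded below. It is known that $I$ is bounded relative to a power of $N$, and that for every $\kappa>0$ the operator $N+\kappa I$ is bounded below and essentially self-adjoint on $\bigcap_p\mathcal D(N^p)$; see [19, Section X.9] and [20]. Hence the $e_n$ span a core for $H$. Taking $\kappa=2$ gives $H\ge\frac12N-C$. So A1 and A3 hold at every coupling.

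*Coulomb systems and cavity models.* Consider finitely many particles in a bounded box with Coulomb interactions, and let $N$ be the kinetic energy. The interaction has relative form bound zero, so A1 and A4 hold. The same is true for the Rabi and Dicke models, with $N$ the photon number.

Theorems 2–4 apply to all these systems.

### IV.2 Failure of Existence

**Proof of Theorem 6(i).** Let $Ne_n=ne_n$ and $H=|v\rangle\langle v|$, where $v$ is the unit vector proportional to $\sum_ne^{-\sqrt n}e_n$. The Gram–Schmidt process completes $v$ to an eigenbasis of $H$ in $\mathcal Q(N)$.

Put $v_n(t)=\langle e_n,U_tv\rangle$. Equation (II.1) gives
$$\partial_tv_n=\big(n-\langle U_tv,NU_tv\rangle\big)v_n .$$
For small $t$ we have $v_1(t)\ne0$, and therefore $v_n(t)/v_1(t)=e^{(n-1)t}v_n(0)/v_1(0)$. This sequence is not square summable for any $t>0$. Duality gives the example with the roles exchanged. $\square$

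### IV.3 Failure of Uniqueness

The following proof uses Theorems 2 and 3 and Lemma 9, whose proofs are independent of it. For convenience we number the basis from $0$ and shift the lowest eigenvalues to $0$.

**Proof of Theorem 6(ii).** Let $\mathfrak h_0=\mathbb Ce_0$ and $\mathfrak h_l=\operatorname{span}(e_{2l-1},e_{2l})$ for $l\geq 1$. Let $N=E$ vanish on $\mathfrak h_0$ and equal $\lambda_l\Gamma$ on $\mathfrak h_l$, where $\Gamma=\operatorname{diag}(1,2)$. Here $\lambda_1=1$, and the numbers $\lambda_{l+1}>2\lambda_l$ are chosen below. Put
$$q_0=e_0,\qquad p_l=\tfrac45e_{2l-1}+\tfrac35e_{2l},\qquad q_l=-\tfrac35e_{2l-1}+\tfrac45e_{2l}.$$
Let $V_0$ exchange $q_{l-1}$ and $p_l$ for all $l\ge1$. Then $V_0\in\mathcal G$, and $H=V_0EV_0^*$ is a real band matrix.

For $\sigma=\pm1$, define the finite block $V^{L,\sigma}$ as follows. It exchanges $q_{l-1}$ and $p_l$ for $l\le L$, multiplies $q_L$ by $\sigma$, and is the identity on $\mathfrak h_l$ for $l>L$. Then $V^{L,\sigma}\to V_0$ in $\mathcal G$ as $L\to\infty$.

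*Step 1: a symmetric solution.* The operator $V_0$ exchanges the subspaces $\bigoplus_{l\text{ even}}\mathfrak h_l$ and $\bigoplus_{l\text{ odd}}\mathfrak h_l$. So both subspaces reduce $N$ and $H$, and $H\ge\mathbf 1$ on the even one. Apply Theorem 2 on each. The direct sum of the two solutions is a solution, and it satisfies $H_{00}(t)\ge1$ for all $t\le\infty$.

*Step 2: three levels.* Consider the real $3\times3$ flow starting at $V^{1,\sigma}$. Write $x=V_{00}$, $y=V_{02}$, $z=V_{20}$ and $w=V_{22}$. Initially $x=0$, $y=z=\frac35$ and $w=\frac{16}{25}\sigma$. On this block,
$$H_t=\mathbf 1-|\psi_0(t)\rangle\langle\psi_0(t)|+|\psi_2(t)\rangle\langle\psi_2(t)|,\qquad N=\mathbf 1-|e_0\rangle\langle e_0|+|e_2\rangle\langle e_2| .$$
Hence $H_{00}=1-x^2+y^2$, $N_{00}=1-x^2+z^2$ and $H_{22}=1-z^2+w^2$, and (II.1) gives
$$\partial_tx=x(1-x^2+y^2+z^2)-yzw. \tag{IV.1}$$

By Theorem 3, the limit of the flow is a signed permutation matrix. Suppose that $x\to0$. Then the decreasing functions $H_{00}$ and $N_{00}$ stay at least $1$, so $|y|,|z|\ge|x|$ at all times. The function $H_{22}$ increases, because the trace is constant and $H_{00}+H_{11}$ decreases. Since $w(0)^2>z(0)^2$, it follows that $w$ never vanishes.

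Put $u=-\sigma x$. Initially $u=0$ and $\partial_tu=\sigma yzw>0$. As long as $u>0$, the product $\sigma yzw$ cannot vanish, and (IV.1) gives $\partial_tu>0$. Thus $u$ increases forever, a contradiction. Hence $|x|\to1$ and $H_{00}\to0$.

Fix $T$ such that $H_{00}(T)<\frac12$ for both signs $\sigma$.

*Step 3: adding a scale.* We choose the $\lambda_l$ inductively so that $H_{00}(T)<\frac12$ for the solutions starting at every $V^{L,\pm}$. Suppose that $\lambda_1,\dots,\lambda_L$ have been chosen. Let $S=\bigoplus_{l\le L}\mathfrak h_l$, $\Lambda=N|_S$ and $\lambda=\lambda_{L+1}\ge4\|\Lambda\|$. On $S\oplus\mathfrak h_{L+1}$, write the solution starting at $V^{L+1,\sigma}$ as
$$V_t=\begin{pmatrix}A&B\\R&Z\end{pmatrix},\qquad\beta=\|B\|_2=\|R\|_2,$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

In the time variable $\tau=\lambda^2t$, this is the flow for $N=E=\lambda^{-1}\Lambda\oplus\Gamma$. As $\lambda\to\infty$, it converges on bounded $\tau$-intervals to the flow for $0\oplus\Gamma$. The latter is constant on $S\ominus\mathbb Cq_L$, and it is the flow of Step 2 on $\mathbb Cq_L\oplus\mathfrak h_{L+1}$. So there is a sign $\sigma'$ with the following property. For every $\varepsilon\in(0,\frac14]$ there is $\tau_0$ such that, for all large $\lambda$ and $t_0=\tau_0/\lambda^2$,
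$$\beta(t_0)\le\varepsilon,\qquad\|A(t_0)-V^{L,\sigma'}|_S\|\le\varepsilon .$$

For later times consider
$$\Phi=\sum_{n\le 2L}H_{nn}-\operatorname{tr}\Lambda=\lambda\operatorname{tr}(B\Gamma B^*)-\operatorname{tr}(R\Lambda R^*).$$
It decreases and satisfies $\frac12\lambda\beta^2\le\Phi\le2\lambda\beta^2$. Hence $\beta\le2\varepsilon\le\frac12$ for $t\ge t_0$.

The off-diagonal block of $H_t$ is $A\Lambda R^*+\lambda B\Gamma Z^*$. Since $Z^*Z\ge1-\beta^2$, its Hilbert–Schmidt norm is at least $\lambda\beta/2$. Lemma 7 therefore gives $\partial_t\Phi\le-\lambda^3\beta^2/4$, and so
$$\int_{t_0}^\infty\lambda^2\beta^2\,dt\le8\varepsilon^2. \tag{IV.2}$$

The upper left block of (III.1) reads
$$\partial_tA=\Lambda A\Lambda-A\Lambda A^*\Lambda A+O(\lambda^2\beta^2).$$
By (IV.2) and Grönwall's lemma, $A$ stays within $C(\varepsilon+t_0)$ of the solution starting at $V^{L,\sigma'}$ on $[t_0,T]$. Here $C$ depends only on $\Lambda$ and $T$. Moreover, $H_{00}=(A\Lambda A^*)_{00}+O(\lambda\beta^2)$.

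By the induction hypothesis, the solution starting at $V^{L,\sigma'}$ has $H_{00}<\frac12$ on some interval $[T-\delta,T]$ with $0<\delta<T$. For small $\varepsilon$ and large $\lambda$, the average of the new function $H_{00}$ over this interval is therefore less than $\frac12$. Since $H_{00}$ decreases, $H_{00}(T)<\frac12$. Choose $\lambda_{L+1}$ so that this holds for both signs $\sigma$.

*Step 4: a second solution.* By Lemma 9, a subsequence of the solutions starting at $V^{L,+}$ converges to a solution starting at $V_0$. By Fatou's lemma, it satisfies $H_{00}(t)\le\frac12$ for all $t\ge T$. By Theorem 3, $H_{00}(t)$ converges to an eigenvalue of $H$, which must be $0$. This differs from the limit in Step 1. $\square$

## V. Technical Proofs

### V.1 Compactness and Global Existence

We allow the eigenvalues of the approximating Hamiltonians to vary, as Theorem 4 requires. A superscript $L$ marks the quantities belonging to the $L$-th approximation.

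**Lemma 9 (Compactness).** *Let $E^L$ be diagonal operators with non-decreasing eigenvalues $E_j^L\ge E_j$, such that $E_j^L\to E_j$ for each $j$. Let $(V_t^L)$ be solutions for $(N,E^L)$. Suppose that $V_0^L\to V_0\in\mathcal G$ entrywise, and that $F_m^L(0)\to F_m(0)$ and $\tilde F_m^L(0)\to\tilde F_m(0)$ for all $m$.*

*Then there is a solution $(V_t)$ for $(N,E)$, with initial value $V_0$, such that along a subsequence:*

*(i) $V_t^L\to V_t$ and $V_t^{L*}\to V_t^*$ strongly, locally uniformly in $t$;*

*(ii) $H_{nk}^L\to H_{nk}$ and $N_{ij}^L\to N_{ij}$ in $L^1_{\rm loc}$ and almost everywhere.*

*In particular, this applies if $E^L=E$ and $V_0^L\to V_0$ in $\mathcal G$.*

**Proof.** A gap of $E$ is a gap of $E^L$ for large $L$. So for fixed indices, the bounds of Lemma 8 are uniform in large $L$. By (II.1),
$$|\partial_tV_{nj}^L|\le\nu_nE_j^L+a_n^L\,(N_{jj}^L)^{1/2},$$
which is bounded in $L^2(0,T)$. By the Arzelà–Ascoli theorem, all entries converge locally uniformly along a subsequence.

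By the first bound in (III.4) and its dual, every row and every column converges in $\ell^2$, locally uniformly in $t$. The limit $V_t$ therefore has orthonormal rows and orthonormal columns. It is unitary and strongly continuous, and (i) holds.

By Fatou's lemma,
$$F_m(t)\le\liminf_LF_m^L(t)\quad\text{for all }t,$$
and $\|H_te_n\|^2\le\liminf_L(a_n^L)^2$ is locally integrable. Together with the dual statements, this proves S1.

Consider the series $H_{nk}^L=\sum_jE_j^LV_{nj}^L\overline{V_{kj}^L}$ and the corresponding series for $H_{nk}$. By (III.4) and the Cauchy–Schwarz inequality, their tails $j>J$ are $O(E_J^{-1})$ in $L^1(0,T)$, uniformly in large $L$. Thus $H_{nk}^L\to H_{nk}$ in $L^1_{\rm loc}$. The same holds for $N^L_{ij}$ by duality. Passing to a further subsequence gives (ii).

The right sides of (II.2) now converge for $s=0$ and for almost all $s$. Fatou's lemma on the left sides proves S3. It also shows that $a_n,b_j\in L^2_{\rm loc}$ for the limit.

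Finally, consider the last term of (II.1),
$$\langle H_t^Le_n,N\psi_j^L(t)\rangle=\sum_k\nu_kH_{nk}^LV_{kj}^L .$$
Each summand converges in $L^1(0,T)$. By (III.5), the tails $k>J$ are $O(\nu_J^{-1/2})$ in $L^1(0,T)$, uniformly in large $L$ and also for the limit. We can therefore pass to the limit in the integrated form of (II.1), which proves S2. $\square$

**Lemma 10 (Density).** *The finite blocks are dense in $\mathcal G$.*

**Proof.** Let $V\in\mathcal G$, and let $P$ be the projection onto $\mathbb C^m$. It suffices to approximate the first $m$ rows and columns of $V$ in their form norms.

The vectors $(\mathbf 1-P)V^*e_n$ with $n\le m$ span a finite-dimensional subspace of $\mathcal Q(E)\cap\ker P$. Take an orthonormal basis of this subspace, truncate it, and orthonormalize again. This gives a finitely supported orthonormal family in $\ker P$, as close to the original basis in $\mathcal Q(E)$ as we wish. Let $Z$ be a unitary that fixes $\mathbb C^m$ pointwise and maps the original basis to the new family. Then $VZ^*$ has the same first $m$ columns as $V$. Its first $m$ rows are finitely supported and close to those of $V$.

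The dual construction makes the first $m$ columns finitely supported without changing these rows. Call the resulting unitary $V'$.

For large $M$, the span of the vectors $e_n$ and $V'^*e_n$ with $n\le m$ lies in $\mathbb C^M$, and $V'$ maps it into $\mathbb C^M$. Extend this isometry to a unitary $W$ of $\mathbb C^M$. Then $W\oplus\mathbf 1$ has the same first $m$ rows and columns as $V'$. $\square$

**Proof of Theorem 2.** Approximate $V_0$ by finite blocks, using Lemma 10. Solve the flow for each of them by Lemma 7, and apply Lemma 9. $\square$

### V.2 Asymptotic Properties of the Flow

**Lemma 11 (Exponential decay).** *Take any solution and any gap $m$ of $N$. Then $F_m$ has a limit $f_m$ along the regular times, and there are $C,c>0$ such that, for all $t\ge0$,*
$$\int_t^\infty D_m\le Ce^{-ct},\qquad F_m(t)-f_m\le Ce^{-ct}.$$

**Proof.** Let $\Sigma$ be the set of sums of $m$ eigenvalues of $H$, with repetitions allowed. Every bounded interval contains only finitely many points of $\Sigma$. We first show that, for almost all $t$,
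$$\operatorname{dist}(F_m(t),\Sigma)\le CD_m(t). \tag{V.1}$$

Let $u_1,\dots,u_m$ be orthonormal eigenvectors of the matrix $(H_{nk})_{n,k\le m}$. Their eigenvalues $\mu_1,\dots,\mu_m$ lie in $[E_1,F_m(0)]$ and sum to $F_m(t)$. The residuals $r_p=(H_t-\mu_p)u_p$ satisfy
$$\sum_p\|r_p\|^2=\sum_{n\le m<k}|H_{nk}|^2\le\frac{D_m}{2(\nu_{m+1}-\nu_m)} .$$
Let $\alpha<\alpha'$ be consecutive distinct eigenvalues of $H$ with $\alpha\le\mu_p\le\alpha'$. Since $(H_t-\alpha)(H_t-\alpha')\ge0$ as a form on $\mathcal D(H_t)$, we obtain the Kato–Temple inequality [11]
$$(\mu_p-\alpha)(\alpha'-\mu_p)\le\|r_p\|^2 .$$
So $\mu_p$ is within $2\|r_p\|^2/(\alpha'-\alpha)$ of an eigenvalue of $H$. Only finitely many pairs $(\alpha,\alpha')$ can occur, and (V.1) follows.

Along the regular times, $F_m$ decreases to a limit $f_m$. Since $D_m$ is integrable, (V.1) shows that $f_m\in\Sigma$. Hence $F_m(t)-f_m=\operatorname{dist}(F_m(t),\Sigma)$ for large regular $t$.

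Put $Y(t)=\int_t^\infty D_m$. By (II.2) and (V.1), for almost all large $t$,
$$Y(t)\le F_m(t)-f_m\le CD_m(t)=-CY'(t).$$
Thus $Y$ decays exponentially. Finally, for all large $t$,
$$F_m(t)-f_m\le\int_{t-1}^t\big(F_m(s)-f_m\big)\,ds\le CY(t-1).\qquad\square$$

**Proof of Theorem 3.** Given $n$, let $m'<n\le m$ be the adjacent gaps of $N$. If there is no gap below $n$, put $m'=0$ and $D_0=0$. Then $\nu_k=\nu_n$ for $m'<k\le m$, so (III.2) and the Cauchy–Schwarz inequality give
$$|\partial_tV_{nj}|^2\le\sum_k|\nu_k-\nu_n||H_{nk}|^2\,\sum_k|\nu_k-\nu_n||V_{kj}|^2\le(D_m+D_{m'})(\nu_n+N_{jj}).$$
The function $N_{jj}$ is bounded. By Lemma 11, $\int_t^{t+1}|\partial_sV_{nj}|\,ds$ decays exponentially. Hence every entry of $V_t$ converges exponentially fast.

The first bound in (III.4) and its dual are uniform in $t$. So the limit $V_\infty$ is unitary, and $V_t\to V_\infty$ and $V_t^*\to V_\infty^*$ strongly. Put $U_\infty=V_\infty V_0^*$. Since $E^{-1}$ is compact, $H_t^{-1}=V_tE^{-1}V_t^*$ converges to $H_\infty^{-1}$ in norm.

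Fix a gap $m$ of $N$. Choose regular times $t_l\to\infty$ at which the domain conditions of S1 hold and $D_m(t_l)\to0$. By (III.3), the vectors $EV_{t_l}^*e_n$ with $n\le m$ are bounded. Hence $e_n\in\mathcal D(H_\infty)$, and $H_{t_l}e_n\to H_\infty e_n$ weakly. It follows that
$$\langle e_k,H_\infty e_n\rangle=0\quad(n\le m<k),\qquad f_m=\sum_{n\le m}\langle e_n,H_\infty e_n\rangle .$$
So $\mathbb C^m$ reduces $H_\infty$. This holds at every gap, and therefore $H_\infty$ commutes with $N$.

In particular, each $e_n$ is a finite combination of eigenvectors of $H_\infty$, so $V_\infty^*e_n$ is finitely supported. Now
$$\sum_{n\le m}\|E^{1/2}(V_t-V_\infty)^*e_n\|^2=F_m(t)-f_m-2\operatorname{Re}\sum_{n\le m}\langle EV_\infty^*e_n,(V_t-V_\infty)^*e_n\rangle .$$
The last sum involves finitely many entries of $V_t-V_\infty$. By Lemma 11, the right side is at most $Ce^{-ct}$. This bounds the first term of (II.3), and duality bounds the second. $\square$

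**Corollary 12 (A criterion for sorting).** *Let $m$ be a gap of $N$, and let $\gamma_m$ be the smallest positive difference $E_i-E_j$ with $j\le m<i$. If*
$$F_m(s)<E_1+\dots+E_m+\gamma_m$$
*at some regular time $s$, for instance at $s=0$, then the solution is ordered at $m$.*

**Proof.** The limit $f_m\le F_m(s)$ is a sum of $m$ eigenvalues of $H$ with distinct indices. Such a sum either consists of the values $E_1,\dots,E_m$ or exceeds their sum by at least $\gamma_m$. $\square$

### V.3 Truncated Hamiltonians

For compactly supported $g$, the expression $g(H_t)_{nk}=\sum_jg(E_j)V_{nj}\overline{V_{kj}}$ is a finite sum. So (II.4) follows from (III.2) and the product rule, for every solution.

**Proof of Theorem 4.** *Convergence.* Let $E_j^L$ and $\psi_j^L$, $j\le L$, be the ordered eigenvalues and the eigenvectors of the truncated matrix. For $j>L$ put $E_j^L=E_j+E_L^L$ and $\psi_j^L=e_j$. Let $V_0^Le_j=\psi_j^L$. Then $V_0^L$ is a finite block, and $V_t^L=U_t^LV_0^L$ is its solution for $(N,E^L)$.

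By the min–max principle and A3, $E_j^L\ge E_j$ and $E_j^L\to E_j$. The embedding $\mathcal Q(H)\subset\mathfrak h$ is compact. So along a subsequence, the $\psi_j^L$ converge in $\mathfrak h$, and weakly in $\mathcal Q(H)$, to an orthonormal family $(\psi_j)$ with $\|H^{1/2}\psi_j\|^2\le E_j$. By induction on $j$, this family is an eigenbasis of $H$.

The form norms converge, so $\psi_j^L\to\psi_j$ in $\mathcal Q(H)$, and hence in $\mathcal Q(N)$. Thus $\tilde F_m^L(0)\to\tilde F_m(0)$, while $F_m^L(0)=F_m(0)$ for $L\ge m$. Lemma 9 applies, and along a further subsequence $U_t^L=V_t^LV_0^{L*}$ converges to a solution.

*Conserved inequalities.* Work on $\mathbb C^L$. For $\kappa>0$ put $X=H_t^L-\kappa N$ and $K=[N,H_t^L]-\kappa N^2$. Equation (I.1) gives
$$\partial_tX=KX+XK^*+2\kappa NXN .$$
As for a Lindblad equation, the Dyson expansion in the last term expresses $X(t)$ through sums and integrals of terms $YX(0)Y^*$. So the inequalities $X\ge0$ and $X\le0$ are both preserved.

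By A3 and the closed graph theorem, $H\ge\kappa N$ for some $\kappa>0$. Hence $H_t^L\ge\kappa N$ on $\mathbb C^L$. Test this on finite combinations of the $\psi_j^L(t)$ and use Fatou's lemma. This gives $H_t\ge\kappa N$ as forms.

Under A4 we also have $H\le\kappa'N$ for some $\kappa'$. Testing on finite combinations of the $e_n$ gives $H_t\le\kappa'N$ in the same way.

*The equation for $H_t$.* We may assume that $g$ is real. Put $g_J=g\mathbf 1_{[0,J]}$. In the sense of forms, the right side of (II.4) for $g_J$ equals
$$\langle(\nu_n-N)H_te_n,g_J(H_t)e_k\rangle+\langle g_J(H_t)e_n,(\nu_k-N)H_te_k\rangle. \tag{V.2}$$
If $|g(x)|\le Cx^{1/2}$, then $\|H_t^{1/2}g(H_t)e_k\|\le C\|H_te_k\|\le Ca_k$. If $g(x)=x$ and A4 holds, then $\|H_t^{1/2}g(H_t)e_k\|\le\sqrt{\kappa'}\,a_k$.

In both cases $g_J(H_t)e_k\to g(H_t)e_k$ in $\mathcal Q(H_t)$, and hence in $\mathcal Q(N)$, for almost all $t$. The expression (V.2) is bounded by $Ca_na_k\in L^1_{\rm loc}$. Also $g_J(H_t)_{nk}\to g(H_t)_{nk}$ for every $t$, by S1. Dominated convergence in the integrated equation completes the proof. $\square$

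### V.4 Generic Hamiltonians

**Lemma 13 (Ordered finite blocks).** *The finite blocks whose solution is ordered are dense in $\mathcal G$.*

**Proof.** By Lemma 10, it suffices to show that almost every $W\in\mathrm U(M)$ gives an ordered solution. For simple spectra this is Brockett's result [5].

By Theorem 3, the solution converges to an equilibrium $W_\infty$. Suppose that it is not ordered. Then $N$ and $H_\infty$ have two common eigenvectors in $\mathbb C^M$, with eigenvalue pairs $(\nu,\alpha)$ and $(\nu',\alpha')$ such that $(\nu-\nu')(\alpha-\alpha')<0$. In the coordinates $W=e^XW_\infty$, the linearized flow is $\partial_tX=[N,[X,H_\infty]]$. It has the positive eigenvalue $-(\nu-\nu')(\alpha-\alpha')$.

We use a standard consequence of the centre-stable manifold theorem [13]. For a diffeomorphism of a compact manifold, the points whose orbits converge to some fixed point at which the derivative has an eigenvalue of modulus greater than one form a null set. Applied to the time-one map of the flow, this proves the lemma. $\square$

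**Proof of Theorem 5.** For a solution and a gap $m$ of $N$, put
$$\delta_m(t)=F_m(0)-F_m(t)-\int_0^tD_m\ \ge0 .$$
For $p\in\mathbb N$, let $\mathcal G_p$ be the set of initial values with the following three properties.

1. Any two solutions satisfy $|V_{nj}(t)-V'_{nj}(t)|<1/p$ for $n,j,t\le p$.
2. Every solution satisfies $\delta_m(t)<1/p$ for $t\le p$ and all gaps $m\le p$.
3. Every solution is ordered at all gaps $m\le p$.

We claim that every ordered finite block $V_0$ is an interior point of $\mathcal G_p$. Let $V_0^L\to V_0$ in $\mathcal G$, and choose any solutions with these initial values. By Lemmas 7 and 9, every subsequence has a further subsequence that converges to the unique solution starting at $V_0$. This gives property 1 for large $L$.

If $t_L\to t$ along such a subsequence, Fatou's lemma gives $\limsup\delta_m^L(t_L)\le\delta_m(t)=0$. This gives property 2 for large $L$.

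The limiting solution satisfies the inequality of Corollary 12 at all large times. Since $F_m^L\to F_m$ in $L^1_{\rm loc}$, for large $L$ the $L$-th solution satisfies it at some regular time. This gives property 3 and proves the claim.

By Lemma 13 and Baire's theorem, the intersection of the interiors of the $\mathcal G_p$ is a dense $G_\delta$ set. For $V_0$ in this set, the solution is unique and ordered, and $\delta_m\equiv0$ at every gap $m$ of $N$.

It remains to prove (II.5). Approximate $V_0$ by finite blocks and pass to a subsequence as in Lemma 9. For every $t$,
$$F_m^L(t)+\int_0^tD_m^L=F_m^L(0)\ \longrightarrow\ F_m(0)=F_m(t)+\int_0^tD_m .$$
Both terms on the left are lower semicontinuous under this limit, so each converges separately.

Convergence of the norms turns componentwise convergence into norm convergence. From the first term we obtain $H_{nk}^L(t)\to H_{nk}(t)$ for every $t$. From the second term, together with bounded convergence of the components $k\le m$, we obtain
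$$N^{1/2}H_s^Le_n\to N^{1/2}H_se_n\quad\text{in }L^2([0,t];\mathfrak h).$$
The right side of (II.5) equals
$$(\nu_n+\nu_k)\langle H_te_n,H_te_k\rangle-2\langle N^{1/2}H_te_n,N^{1/2}H_te_k\rangle .$$
We may therefore pass to the limit in the integrated form of (II.5), which holds for finite blocks by Lemma 7. $\square$
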